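\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{Ansatz}[theorem]{The Aharonov-Bohm Ansatz}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bull}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\it Proof:} }
\begin{document}
\parskip 6pt

\title{The Electric Aharonov-Bohm Effect with Quantum Tubes and a Quantum Source
\thanks{Mathematics Subject Classification (2020): 81V70, 81Q70, 82D35, 35Q40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\bigskip
\noindent In 1959 Aharonov and Bohm predicted that the interference fringes of an electron beam move when its two halves cross metal tubes that are briefly held at different potentials. Weder justified their Ansatz for a prescribed potential and high velocity, and Eskin proved the effect for prescribed potentials in domains whose topology changes in time. Both results assume that the tubes are classical Faraday cages and that the apparatus does not respond to the electron. It is this assumption that has been disputed: it has been argued that the phase is cancelled by the charge induced on the tubes, or by the wave function of the source. In this paper the beam, the source and all the electrons of the tubes obey one time-independent Schr\"odinger equation with Coulomb interactions. The tubes are bodies of jellium of size $L$, of any fixed density, in a ground state. We prove that as $L\to\infty$ they act on passing charges as classical perfect conductors, and that they remain in their ground state. The approximation holds in norm, at fixed velocity and for times of order $L$, with probability tending to one with respect to an arbitrarily weak random charge on the surface. No spectral gap or screening property is assumed. It follows that, if the static contact potential is compensated or the particles are heavy, the exact solution is given by the Aharonov-Bohm Ansatz. The fringes keep full contrast and move by the predicted amount, although the field of the source along the beam can be made arbitrarily small.

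\section{Introduction}

In the electric experiment of Aharonov and Bohm \cite{ab}, the two halves of a coherent electron beam pass through two metal tubes. The potentials of the tubes differ only while the electron is deep inside them, where there is no field. The fringes are predicted to move by the time integral of the potential difference. Two assumptions enter here. The metal has to respond as a classical conductor. Moreover, everything other than the beam has to be replaceable by a given numerical potential.

The rigorous results take both assumptions as their starting point. Weder \cite{we} represented the tube by an impenetrable obstacle with a prescribed potential in its hole, and proved the Aharonov-Bohm Ansatz in norm as the velocity tends to infinity. Eskin \cite{es} proved the effect for prescribed potentials with no field at all, in a domain that splits and reconnects in time.

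The controversy, however, concerns the assumptions. Walstad \cite{wa} concluded that the effect does not exist once the wave function of the source is taken into account. Wang \cite{wg} argued that the charge induced on the inner wall of the tube cancels the phase. The opposite view goes back to \cite{ab2}. Vaidman \cite{va} attributed the phase to the action of the electron on the source, and Pearle and Rizzi \cite{pr} recovered it with two rigid charged plates whose centers of mass are quantized. In none of these works is the behaviour of the metal derived from the dynamics of its electrons.

We therefore ask whether the Schr\"odinger equation for all the charges predicts the effect. Consider tubes of size $L$ in atomic units. They contain of the order of $L^3$ interacting electrons, and their energy is of the order of $L^3$. The interaction that produces the phase is of order $1/L$, and at fixed velocity it acts for a time of order $L$. Hence the response of the metal has to be computed to a precision $o(1/L)$, and no gap protects its ground state.

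We take jellium as the model of the metal. It occupies $L\Omega$, where $\Omega$ is any smooth bounded open set, and $\Psi_0$ is a ground state. Outside there are $n$ quantum particles with charges $e_k$, masses $m_k\ge1$ and positions $y_k$. Let $\mathbf H$ be the Coulomb Hamiltonian of the whole system. Let $H_{\rm eff}$ be the Hamiltonian of the $n$ particles alone, in which the metal is replaced by isolated classical conductors, together with its static contact potential. Our main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{intro}
\big\|e^{-it\mathbf H}\,\Psi_0\otimes\varphi-\Psi_0\otimes\varphi_t\big\|
\le \eps_L\Big(1+\frac tL+\frac1L\int_0^t\sum_k\frac{\|\nabla_k\varphi_{t'}\|}{m_k}\,dt'\Big),
\qquad \varphi_t:=e^{-itH_{\rm eff}}\varphi ,
\end{equation}
where $\eps_L\to0$. The error is small as long as the time and the distance travelled are $O(L)$. Thus the Faraday cage and the method of images follow from the many-electron Schr\"odinger equation, and the metal keeps no record of the path of the beam. To our knowledge this had not been proved before.

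From \eqref{intro} we obtain the Aharonov-Bohm Ansatz at fixed velocity (Theorem \ref{ansatz}). In Theorem \ref{fringes} we apply it to two tubes, a beam, and a source charge that flies past one of the tubes. The final state is a product of states of the metal, the source and the beam, and the two arms differ by the Aharonov-Bohm phase. In this closed system neither the induced charge nor the recoil of the source cancels the effect.

Let us be explicit about the limits of these results. The temperature is zero, the background is rigid, there is no radiation field, and the tubes are isolated rather than wired to a generator. We obtain no rate for $\eps_L$. The walls carry a fixed random surface charge whose density is arbitrarily small, and may tend to zero with $L$. Estimate \eqref{intro} holds with probability at least $1-\eps_L$, and we do not know whether the randomness can be removed. Finally, like any real metal, the tubes produce a static contact potential. We prove that its field tends to zero, which is enough for heavy particles to go straight. For a slow electron to go straight we assume that this potential is compensated. No such assumption is needed for \eqref{intro}.

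The proof compares two facts. By displacing the electrons we show that the susceptibility of every ground state is at least that of a perfect conductor. By a balance of forces we show that its average over the surface charge is that of a perfect conductor. For most surface charges it is therefore equal to the classical value, and no room is left for slow excitations that could be created by the beam.

Several of the tools have a history. Displacements of the density and inequalities between moments are standard in the theory of sum rules \cite{blm}. We estimate the variation of the Coulomb energy with the stress tensor, as Lebl\'e and Serfaty do \cite{ls,se}, after Onsager's smearing of the charges \cite{on}. Averaging a susceptibility over a weak random perturbation is an idea from the theory of spin glasses \cite{gg}. The last step is an argument of Born--Oppenheimer type \cite{te}, with a regularized resolvent in place of a gap, in the spirit of \cite{ae}.

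Section 2 contains the model and the estimates that hold for every surface charge. In Section 3 we compute the response of the metal to point charges and prove the three theorems.

We use units in which $\hbar$ and the mass of the electron are one, and in which the electron has charge $+1$. The letter $C$ stands for constants independent of $L$, which is always large. We write $\av A_\Psi:=(\Psi,A\Psi)$, and inequalities between operators are meant for quadratic forms. For a real charge distribution $\sigma$ in $\R^3$,
$$
S\sigma:=|x|^{-1}*\sigma,\qquad D(\sigma,\sigma'):=\int S\sigma\,d\sigma',\qquad D(\sigma):=D(\sigma,\sigma)=\tfrac1{4\pi}\|\nabla S\sigma\|_2^2 .
$$

We close with some related results. Lieb and Lebowitz \cite{ll} found the classical capacitance term in the free energy of charged Coulomb matter, at order $L^3$, and Lieb and Narnhofer \cite{ln} proved the thermodynamic limit for jellium. Jancovici and T\'ellez \cite{jt} obtained the interaction with an ideal conductor for classical particles in equilibrium, assuming macroscopic screening and Gaussian fluctuations; see also \cite{ma}. Lang and Kohn \cite{lk} computed the image potential of jellium in density functional theory. For the magnetic effect see \cite{bw,es}.

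\section{Preliminary Results}

\subsection{The Metal}

Let $\Omega\subset\R^3$ be a bounded open set with $C^\infty$ boundary and components $\Omega_i$. Fix $\rho>0$, and set $b:=\rho 1_\Omega$ and $b_L:=b(\cdot/L)$. The body $L\Omega_i$ contains $N_i$ electrons, where $|N_i-\rho|\Omega_i|L^3|\le1$, and $N:=\sum_i N_i$. The Hilbert space is $\bigotimes_i\bigwedge^{N_i}L^2(L\Omega_i;\mathbb C^2)$. The charge distribution and the Hamiltonian are
$$
q:=\sum_{j=1}^N\delta_{x_j}-b_L,\qquad H:=T+\mathcal C(q),\qquad T:=-\frac12\sum_j\Delta_j,\qquad
\mathcal C(q):=\frac12\iint_{x\ne x'}\frac{dq(x)\,dq(x')}{|x-x'|},
$$
with Dirichlet boundary conditions. $H$ is self-adjoint on $D(T)$ and has compact resolvent. For real $f\in C^3(\overline\Omega)$ we define
$$
Z(f):=L^{-2}\int f(x/L)\,dq(x),\qquad \K(f):=L^{-3}H+Z(f),\qquad E(f):=\min\operatorname{spec}\K(f).
$$
The function $E$ is concave. If $f$ is constant on each $\Omega_i$, then $Z(f)$ is a number, of order $L^{-2}$. A surface charge of density $\sigma(x/L)$ on $L\partial\Omega$ adds $L^3Z(S\sigma)$ to $H$. A unit charge at $Lz$ adds $LZ(g_z)$, where $g_z(x):=|x-z|^{-1}$.

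\subsection{Classical Conductors and the Surface Charge}

Let $\Sigma$ be the space of real $\sigma\in C^\infty(\partial\Omega)$ with $\int_{\partial\Omega_i}\sigma=0$ for all $i$. We use two standard facts of potential theory. First, $\|S\sigma\|_{C^3(\overline\Omega)}\le C\|\sigma\|_{C^4(\partial\Omega)}$. Second, if $g\in C^\infty(\overline\Omega)$ is harmonic, there is a unique $\sigma\in\Sigma$ such that $g-S\sigma$ is constant on each $\Omega_i$, and $\sigma$ depends continuously on $g$ in the $C^\infty$ topologies.

For $g=g_z$, $z\notin\overline\Omega$, we call this density $\sigma_z$. At a fixed positive distance from $\Omega$, $\sigma_z$ and each of its $z$-derivatives are bounded in $C^\infty(\partial\Omega)$. The function
$$
G(x,z):=g_z(x)-S\sigma_z(x)
$$
is the potential of a unit charge at $z$ in the presence of neutral, isolated, perfect conductors $\Omega_i$. For $z,z'\notin\overline\Omega$ we have $G(z,z')=|z-z'|^{-1}-D(\sigma_z,\sigma_{z'})$. The classical energy of charges $e_1,\dots,e_n$ at $\mathbf z=(z_1,\dots,z_n)$ is
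\begin{equation}\label{W}
\W(\mathbf z):=\sum_{k<l}e_ke_l\,G(z_k,z_l)-\frac12\sum_ke_k^2D(\sigma_{z_k})
=\sum_{k<l}\frac{e_ke_l}{|z_k-z_l|}-\frac12D(\sigma_{\mathbf z}),\qquad \sigma_{\mathbf z}:=\sum_ke_k\sigma_{z_k}.
\end{equation}

Let $\varsigma_1,\varsigma_2,\dots$ be an orthonormal basis of the $L^2$ closure of $\Sigma$ that consists of Laplace--Beltrami eigenfunctions, ordered by their eigenvalues. By Weyl's law and Sobolev's inequality, $\|\varsigma_l\|_{C^4}\le Cl^3$. For $\sigma=\sum c_l\varsigma_l$ we set $\tn\sigma:=\sum l^7|c_l|$. Bounded subsets of $\Sigma$, in the $C^\infty$ topology, are precompact for this norm. The walls carry the surface charge $\sigma^\omega(x/L)$, where
\begin{equation}\label{random}
\sigma^\omega:=\delta\sum_{l\ge1}l^{-5}\omega_l\,\varsigma_l,\qquad 0<\delta\le1,
\end{equation}
and the $\omega_l$ are independent and uniformly distributed in $[-1,1]$. Note that $\|S\sigma^\omega\|_{C^3(\overline\Omega)}\le C$. The Hamiltonian of the metal is
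$$
h:=L^3\big(\K(S\sigma^\omega)-E(S\sigma^\omega)\big)\ge0 .
$$
We denote by $\Psi_0$ any normalized vector in its kernel, and we set
$$
Q(f):=L^2\big(Z(f)-\av{Z(f)}_{\Psi_0}\big).
$$

\subsection{The Hamiltonian of the Closed System}

Let $\Oo\subset\R^3$ be an open set at positive distance from $\Omega$. The external particles move in $L\Oo$, with Dirichlet boundary conditions. Their charges $e_k$ are fixed. Their masses $m_k\ge1$ may depend on $L$. We also allow bounded real potentials $V_k$, which may depend on $L$ and $\Psi_0$ and may be zero. The total Hamiltonian is
$$
\mathbf H:=h+\sum_k\Big(-\frac{\Delta_{y_k}}{2m_k}+V_k(y_k)+e_kL\,Z(g_{y_k/L})+e_kL\,S\sigma^\omega(y_k/L)\Big)+\sum_{k<l}\frac{e_ke_l}{|y_k-y_l|}.
$$
An external electron is separated from those of the metal by impenetrable walls, so antisymmetrizing with respect to them would change nothing.

The contact potential is the mean potential of the undisturbed metal,
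$$
\Phi(y):=L\av{Z(g_{y/L})}_{\Psi_0}+L\,S\sigma^\omega(y/L).
$$
The effective Hamiltonian, in $L^2((L\Oo)^n)$, is
\begin{equation}\label{Heff}
H_{\rm eff}:=\sum_k\Big(-\frac{\Delta_{y_k}}{2m_k}+V_k(y_k)+e_k\Phi(y_k)\Big)+\frac1L\,\W(\mathbf y/L).
\end{equation}
Since $g_z-S\sigma_z$ is constant on each $\Omega_i$, we have $Q(g_z)=Q(S\sigma_z)$. Hence, exactly,
\begin{equation}\label{split}
\mathbf H=H_{\rm eff}+\frac1L\big(A(\mathbf y/L)-c(\mathbf y/L)\big),\qquad
A(\mathbf z):=Lh+Q(S\sigma_{\mathbf z}),\qquad c(\mathbf z):=-\tfrac12D(\sigma_{\mathbf z}).
\end{equation}

\subsection{Energy Estimates}

Fix a smooth radial probability density $\eta$ supported in the unit ball. Set $v_1:=\eta*\eta*|x|^{-1}$ and $v_2:=|x|^{-1}-v_1$. By Newton's theorem $v_2\ge0$, and $v_2(x)=0$ for $|x|\ge2$.

\begin{lemma}\label{energy}
There is a constant $C_0$ such that $\B:=L^{-3}H+C_0\ge1$ satisfies, for all $R\ge1$,
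\begin{equation}\label{apriori}
T+N+D(\eta*q)+R^{-2}\sum_{i<j}\frac{1(|x_i-x_j|\le R)}{|x_i-x_j|}\le CL^3\B .
\end{equation}
For normalized $\Psi$,
\begin{equation}\label{Zbound}
\|Z(f)\Psi\|\le C\|\nabla f\|_{L^2(\Omega)}\av\B_\Psi^{1/2}+CL^{-1}\|f\|_{C^2(\overline\Omega)} .
\end{equation}
If $\Psi$ is a ground state of $\K(f)$, then $\av\B_\Psi\le C(1+\|f\|^2_{C^2(\overline\Omega)})$.
\end{lemma}

\pf Splitting the Coulomb kernel as $v_1+v_2$, and using that $v_1(0)$ and $v_2*b_L$ are bounded, we get
$$
\mathcal C(q)\ge\tfrac12D(\eta*q)+\sum_{i<j}v_2(x_i-x_j)-CN .
$$
There is $r_0>0$ such that $v_2(x)\ge1/(2|x|)$ for $|x|\le r_0$. Divide space into cubes of diameter $r_0$, and let $n_\alpha$ be the number of electrons in the cube $\alpha$. Then $\sum n_\alpha^2\le C(N+\sum_{i<j} v_2(x_i-x_j))$. As $2n_\alpha n_{\alpha'}\le n_\alpha^2+n_{\alpha'}^2$, the number of pairs at distance at most $R'\ge r_0$ is bounded by $CR'^3\sum n_\alpha^2$. Summing over dyadic $R'$ we obtain \eqref{apriori}.

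To prove \eqref{Zbound}, subtract from $f$ its mean on each $\Omega_i$. Extend the result to a compactly supported $\tilde f$ with $\|\nabla\tilde f\|_2\le C\|\nabla f\|_{L^2(\Omega)}$ and $\|\tilde f\|_{C^2}\le C\|f\|_{C^2}$, and set $f_L:=\tilde f(\cdot/L)$. Then
$$
\Big|\int\eta*f_L\,dq\Big|\le CL^{1/2}\|\nabla\tilde f\|_2\,D(\eta*q)^{1/2}.
$$
Moreover, $|f_L-\eta*f_L|\le CL^{-2}\|f\|_{C^2}$ because $\eta$ is even, and $|q|$ has mass $O(L^3)$. This gives \eqref{Zbound}.

The last assertion follows from \eqref{Zbound} once we know that $E(0)\le C$. Choose a density $n_0$ with mass $N_i$ in $L\Omega_i$, which vanishes at distance less than $1$ from the boundary, equals $\rho+O(1/L)$ at distance greater than $2$, and has $|\nabla\sqrt{n_0}|\le C$. Then $D(n_0-b_L)\le CL^3$. Let $\Pi$ be the projection onto a Fermi ball of fixed density $n_*\ge\max n_0$. In each component, $\gamma:=\sqrt{n_0/n_*}\,\Pi\,\sqrt{n_0/n_*}$ satisfies $0\le\gamma\le1$, has density $n_0$, and has kinetic energy $O(L^3)$. Lieb's variational principle \cite{li} states that if $0\le\gamma\le1$ has integer trace and density $n_0$, there is a fermionic mixed state with that number of particles and one-body density matrix $\gamma$, whose Coulomb repulsion is at most $D(n_0)/2$. The product of these states over the components has energy $O(L^3)$. \bull

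\subsection{Displacement Estimates}

Let $\tau\in C_0^\infty(\Omega)$ be real, with integral zero on each $\Omega_i$. Let $\psi\in C^\infty(\overline\Omega)$ solve $-\rho\Delta\psi=\tau$ with Neumann boundary conditions, and extend $\nabla\psi$ to a field $u\in C_0^\infty(\R^3;\R^3)$. As $u$ is tangent to $\partial\Omega$, its flow $\vartheta_\lambda$ preserves each $\Omega_i$, and
\begin{equation}\label{div}
-\operatorname{div}(bu)=\tau\quad\hbox{in }\R^3 .
\end{equation}
Let $U_s$ be the unitary group that moves every electron by $x\mapsto L\vartheta_{s/L}(x/L)$. It preserves the form domain of $H$.

\begin{lemma}\label{displace}
Fix $\tau$ and $M$. Let $\Psi$ be normalized, with $\av\B_\Psi\le M$, let $\|f\|_{C^3(\overline\Omega)}\le M$, and let $|s|\le1$. Then, uniformly in $\Psi$, $f$ and $s$, as $L\to\infty$,
\begin{align}
\partial_s\av{L^{-3}H}_{U_s\Psi}&=\av{Z(S\tau)}_{U_s\Psi}+O(1/L),\label{d1}\\
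\partial_s^2\av{L^{-3}H}_{U_s\Psi}&=D(\tau)+o(1),\label{d2}\\
\partial_s\av{Z(f)}_{U_s\Psi}&=\int\tau f+O(1/L),\qquad \partial_s^2\av{Z(f)}_{U_s\Psi}=O(1/L).\label{d3}
\end{align}
\end{lemma}

\pf We prove these formulas at $s=0$, with the error in \eqref{d1} bounded by $CL^{-1}\av\B_\Psi$. By \eqref{Zbound} and the group property it follows that $|\partial_s\av\B_{U_s\Psi}|\le C\av\B_{U_s\Psi}$. Thus $\av\B_{U_s\Psi}\le CM$ for $|s|\le1$, and the general case follows.

The first derivative of $Z(f)$ along the motion is
$$
L^{-3}\sum_j(u\cdot\nabla f)(x_j/L)=\int b\,u\cdot\nabla f+L^{-1}Z(u\cdot\nabla f),
$$
and the second is bounded by $CNL^{-4}$. With \eqref{div} and \eqref{Zbound} this proves \eqref{d3}.

After a change of variables, $\av T_{U_s\Psi}$ is a first-order quadratic form in $\Psi$ whose coefficients are smooth functions of $s/L$ and $x_j/L$. Its $k$-th derivative is $O(L^{-k})\av{T+N}_\Psi$. So the kinetic energy contributes only to the errors in \eqref{d1} and \eqref{d2}.

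We turn to the Coulomb energy. Put $\lambda=s/L$ and $u_L:=Lu(\cdot/L)$, so that $|\nabla u_L|\le C$. To move the electrons is the same as to move all of $q$ and then move the background back. By \eqref{div},
$$
\partial_\lambda\mathcal C=\mathcal T+L^4Z(S\tau),\qquad
\mathcal T:=\frac12\iint_{x\ne x'}\big(u_L(x)-u_L(x')\big)\cdot\nabla(v_1+v_2)(x-x')\,dq(x)\,dq(x').
$$
Hence \eqref{d1} follows from $\pm\mathcal T\le CL^3\B$, which we now prove. In the term with $v_2$ the integrand is bounded by $C\,1(|x-x'|\le2)/|x-x'|$, and \eqref{apriori} applies. With $w:=S(\eta*q)$, the term with $v_1$ equals
$$
\int\nabla w\cdot\eta*(u_Lq)=-\frac1{4\pi}\int(u_L\cdot\nabla w)\Delta w+\int\nabla w\cdot F,\qquad |F|\le C\,\eta*|q| .
$$
Integrating by parts, the first integral on the right is at most $C\|\nabla w\|_2^2$ in absolute value. Both $\|\nabla w\|_2^2$ and $\|\eta*|q|\,\|_2^2$ are bounded by $CL^3\B$, by \eqref{apriori}. This proves \eqref{d1}.

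For \eqref{d2}, let $\mu:=L^{-3}\sum_j\delta_{x_j/L}$. By scaling, the second $s$-derivative of $L^{-3}\mathcal C$ is
$$
\mathcal G(\mu):=\frac12\iint_{x\ne x'}k(x,x')\,d\mu\,d\mu-\int(u\cdot\nabla)^2Sb\,d\mu,\qquad
k(x,x'):=\partial_\lambda^2|\vartheta_\lambda x-\vartheta_\lambda x'|^{-1}\big|_{\lambda=0}.
$$
Here $Sb\in C^\infty(\overline\Omega)$, $k$ is smooth off the diagonal, and $|k|\le C/|x-x'|$. By \eqref{apriori} with $R=2rL$, the region $|x-x'|\le2r$ contributes at most $Cr^2M$ to $\av{\mathcal G(\mu)}_\Psi$. Cut this region off smoothly, and approximate the remaining kernel uniformly by finite sums of products of smooth functions. Since $\int f\,d(\mu-b)=L^{-1}Z(f)$, \eqref{Zbound} allows us to replace $\mu$ by $b$ in the limit. Letting $r\to0$ we get $\av{\mathcal G(\mu)}_\Psi\to\mathcal G(b)$, uniformly in $\Psi$. Finally, if $b^\lambda$ is the image of $b$ under $\vartheta_\lambda$, then $\mathcal G(b)=\partial^2_\lambda\,\frac12D(b^\lambda-b)|_{\lambda=0}=D(\tau)$, by \eqref{div}. \bull

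\begin{lemma}\label{ground}
Let $\sigma\in\Sigma$ and $M,\eps>0$. There is $\tau$ as above such that the following holds for all large $L$, all $f$ with $\|f\|_{C^3(\overline\Omega)}\le M$, and all normalized ground states $\Psi$ of $\K(f)$. First,
\begin{equation}\label{screen}
\Big|\av{Z(S\sigma)}_\Psi+\int_{\partial\Omega}\sigma f\Big|\le\eps .
\end{equation}
Second, for $|s|\le1$ the state $\Psi_s:=U_{-s}\Psi$ satisfies
\begin{align}
\big|\av{\K(f)}_{\Psi_s}-E(f)-\tfrac12s^2D(\sigma)\big|&\le\eps s^2,\label{t1}\\
\big|\av{Z(S\sigma)}_{\Psi_s}-\av{Z(S\sigma)}_\Psi+sD(\sigma)\big|&\le\eps|s|,\label{t2}\\
\|\Psi_s-\Psi\|&\le C_\tau L^{3/2}|s| .\label{t3}
\end{align}
\end{lemma}

\pf By pushing $\sigma$ slightly into $\Omega$ and mollifying it, we can make $D(\tau-\sigma)$ as small as we please. By Lemma \ref{energy}, Lemma \ref{displace} applies to $\Psi$. As $\Psi$ minimizes the energy, $\partial_s\av{\K(f)}_{U_s\Psi}$ vanishes at $s=0$. Thus \eqref{d1} and \eqref{d3} give
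$$
\av{Z(S\tau)}_\Psi=-\int\tau f+O(1/L).
$$
Replacing $\tau$ by $\sigma$ changes either side by at most $C_MD(\tau-\sigma)^{1/2}+O(1/L)$. For the left side this is \eqref{Zbound}. For the right side we extend $f$ to $H^1(\R^3)$ and use Schwarz's inequality. This proves \eqref{screen}. Taylor's formula, the vanishing of the first derivative, \eqref{d2} and \eqref{d3} give \eqref{t1} and \eqref{t2}. Observe that the errors are proportional to $s^2$ and $|s|$, however small $s$ is.

Let $h_f:=L^3(\K(f)-E(f))$ and $X:=L\sum_j\psi(x_j/L)$. The generator of $U_s$ is $P=i[T,X]$, so $P\Psi=ih_fX\Psi$. Furthermore,
$$
\|h_f^{1/2}X\Psi\|^2=\tfrac12\Big\langle\sum_j|\nabla\psi(x_j/L)|^2\Big\rangle_\Psi\le CL^3,\qquad \|h_f^{1/2}(\Psi_s-\Psi)\|^2\le CL^3s^2,
$$
the second by \eqref{t1}. Hence $\|P\Psi\|^2=\lim_{s\to0}|s|^{-1}|(\Psi_s-\Psi,h_fX\Psi)|\le CL^3$, which gives \eqref{t3}. \bull

Let us apply \eqref{screen} with $f=S\sigma^\omega$ and $\sigma=\sigma_z$. We have $\int\sigma_zS\sigma^\omega=\int\sigma^\omega g_z=S\sigma^\omega(z)$, so $\Phi(Lz)/L\to0$. By \eqref{Zbound} and the precompactness of the family $\sigma_z$, the convergence is uniform in $z$ at any fixed positive distance from $\Omega$. As $\Phi$ is harmonic there,
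\begin{equation}\label{contact}
L^{-1}|\Phi(Lz)|+|(\nabla\Phi)(Lz)|\to0,
\end{equation}
uniformly in such $z$, in $\omega$, in $\delta$ and in $\Psi_0$.

\section{Fixed-Velocity Estimates}

\subsection{The Response of the Metal to Point Charges}

Lemma \ref{ground} gives trial states, and thus upper bounds on the energy. We now obtain matching lower bounds for most $\omega$.

\begin{lemma}\label{maximal}
Let $\mathsf e(t):=E(f+tg)$, $J,\lambda>0$ and $\alpha\ge0$. Suppose that $\mathsf m:=-\mathsf e''-\alpha$ is a nonnegative measure on $I:=(-J-2,J+2)$. Then, for $t\in[-J,J]$ outside a set of measure at most $C\mathsf m(I)/\lambda$, with $C$ an absolute constant, $\mathsf e$ is differentiable at $t$ and
\begin{equation}\label{parabola}
\mathsf e(t+s)\ge\mathsf e(t)+s\,\mathsf e'(t)-\tfrac12(\alpha+\lambda)s^2,\qquad|s|\le1 .
\end{equation}
If this holds at a point where $f+tg=S\sigma^\omega$, then, for every choice of $\Psi_0$,
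\begin{equation}\label{formlower}
Lh+\nu\,Q(g)\ge-\tfrac12(\alpha+\lambda)\nu^2,\qquad|\nu|\le L^2 .
\end{equation}
\end{lemma}

\pf By the Hardy--Littlewood maximal inequality, outside such a set $\mathsf m([t-r,t+r])\le\lambda r$ for $0<r\le1$. Integrating twice we get \eqref{parabola}. At a point of differentiability the variational principle shows that $\mathsf e'(t)$ is the expectation of $Z(g)$ in any ground state. Now use $\K(f+tg)+sZ(g)\ge\mathsf e(t+s)$ with $s=\nu L^{-2}$, and multiply by $L^4$. \bull

\begin{lemma}\label{generic}
Fix $\delta$ and $\eps>0$.

\noindent{\rm(a)} There is $R\ge1$ such that for each large $L$, with probability at least $1-\eps$,
\begin{equation}\label{relative}
\pm Q(S\sigma)\le R\,\tn\sigma\,\big(\kappa^{-1}Lh+\kappa\big)\qquad\hbox{for all }\sigma\in\Sigma,\quad1\le\kappa\le L^2 .
\end{equation}
{\rm(b)} Let $\sigma$ be a finite linear combination of the $\varsigma_l$. With probability tending to one as $L\to\infty$,
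\begin{equation}\label{sharp}
Lh+\nu\,Q(S\sigma)\ge-\tfrac12\big(D(\sigma)+\eps\big)\nu^2\qquad\hbox{for all }|\nu|\le L^2 .
\end{equation}
\end{lemma}

\pf (a) Fix all the variables except $\omega_l$. Then $S\sigma^\omega=f+tS\varsigma_l$, with $t$ uniformly distributed in $[-\delta l^{-5},\delta l^{-5}]$. We use Lemma \ref{maximal} with $g=S\varsigma_l$, $J=1$ and $\alpha=0$. On $I$ we have $\|f+tg\|_{C^2}\le Cl^3$, so Lemma \ref{energy} gives $|\mathsf e'|\le Cl^6$ and $\mathsf m(I)\le Cl^6$. Take $\lambda=R^2l^{14}$. The exceptional set has probability at most $C\delta^{-1}R^{-2}l^{-3}$, and the sum over $l$ is less than $\eps$ if $R$ is large. Outside the union of these sets, \eqref{formlower} with $\nu=\mp\kappa/(Rl^7)$ gives
$$
\pm Q(S\varsigma_l)\le Rl^7(\kappa^{-1}Lh+\kappa)
$$
for all $l$. Expanding $\sigma$ in the basis we obtain \eqref{relative}.

(b) Let $0\neq\sigma\in\operatorname{span}\{\varsigma_1,\dots,\varsigma_{l_0}\}$, and fix $\omega_l$ for $l>l_0$. The first $l_0$ coefficients of $\sigma^\omega$ are uniformly distributed in a box. Consider a line in the direction $\sigma$ that meets the box. It corresponds to potentials $f+tg$ with $g=S\sigma$, and it lies in the box only for $|t|\le J$. We can take $J$, and a bound on $\|f+tg\|_{C^3}$ for $t\in I$, independent of the line and of the remaining variables.

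Let $0<\eps'<D(\sigma)/4$, and use Lemma \ref{ground} with $\eps'$. For large $L$, \eqref{t1} and \eqref{t2} give, for every $t\in I$ and a ground state $\Psi$ of $\K(f+tg)$,
$$
\mathsf e(t+s)\le\mathsf e(t)+s\av{Z(g)}_\Psi-\tfrac12\alpha s^2,\qquad|s|\le1,\qquad\alpha:=D(\sigma)-4\eps' .
$$
Therefore $\mathsf e(t)+\alpha t^2/2$ is concave on $I$, that is, $\mathsf m\ge0$. On the other hand, \eqref{screen} gives
$$
\Big|\mathsf e'(t)+\int\sigma f+tD(\sigma)\Big|\le\eps'
$$
for almost every $t\in I$. Hence $\mathsf m(I)\le(4|I|+2)\eps'$. By Lemma \ref{maximal} with $\lambda=\eps$, \eqref{sharp} holds on each line outside a set of measure $C_J\,\eps'/\eps$. By Fubini's theorem it fails with probability at most $C_{\sigma,\delta}\,\eps'/\eps$. As $\eps'$ is arbitrary, (b) follows. \bull

The next lemma replaces the spectral gap. Recall that $A$ and $c$ were defined in \eqref{split}.

\begin{lemma}\label{quasimode}
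Fix $\delta$ and $\eps>0$. For each large $L$ the following holds with probability at least $1-\eps$. For every $\Psi_0$ there is a smooth function $\Xi:\Oo^n\to D(h)$ with $\|\Xi\|\le1$ and
\begin{equation}\label{Xi}
\|\Xi(\mathbf z)-\Psi_0\|+\|\nabla\Xi(\mathbf z)\|+\|\nabla^2\Xi(\mathbf z)\|+\big\|(A(\mathbf z)-c(\mathbf z))\,\Xi(\mathbf z)\big\|\le\eps,\qquad\mathbf z\in\Oo^n .
\end{equation}
\end{lemma}

\pf We work on the event of Lemma \ref{generic}(a), chosen with probability at least $1-\eps/2$. Constants may now depend on $R$, but not on $\mathbf z$, $\omega$ or $L$. The norms $\tn{\partial^a\sigma_{\mathbf z}}$ are bounded for $|a|\le2$. By \eqref{relative} with a large fixed $\kappa$, there is $C_1$ such that $A_1:=A(\mathbf z)+C_1$ satisfies
$$
A_1\ge\tfrac12(Lh+1),\qquad\pm\partial^aA\le CA_1\quad(1\le|a|\le2),\qquad\av{A_1}_{\Psi_0}=C_1 .
$$
For $K\ge1$ define
$$
\Xi(\mathbf z):=K(A_1+K)^{-1}\Psi_0 .
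$$
Then $\|\Xi-\Psi_0\|^2\le C_1/K$. Write $\partial^aA=A_1^{1/2}Y_aA_1^{1/2}$ with $\|Y_a\|\le C$, and differentiate the resolvent. The bounds
$$
\|(A_1+K)^{-1}A_1^{1/2}\|\le K^{-1/2},\qquad\|A_1(A_1+K)^{-1}\|\le1,\qquad\|A_1^{1/2}(A_1+K)^{-1}\Psi_0\|\le C_1^{1/2}K^{-1}
$$
give $\|\nabla\Xi\|+\|\nabla^2\Xi\|\le CK^{-1/2}$. We fix $K$ so that the first three terms in \eqref{Xi} add up to less than $\eps/2$.

The last term is $\|F(A)\Psi_0\|$, where $F(x):=K(x-c)/(x+C_1+K)$. On the spectrum of $A$,
\begin{equation}\label{F}
|F(x)|\le C_K\min(1,|x-c|).
\end{equation}
Let $0<\beta<1/2$. By precompactness there is a finite set of finite linear combinations of the $\varsigma_l$ such that each $\sigma_{\mathbf z}$ satisfies $R\,\tn{\sigma_{\mathbf z}-\sigma}\le\beta$ for some $\sigma$ in the set. For this $\sigma$,
\begin{equation}\label{net}
\pm Q\big(S(\sigma_{\mathbf z}-\sigma)\big)\le\beta(Lh+1),\qquad|D(\sigma_{\mathbf z})-D(\sigma)|\le C\beta .
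\end{equation}
For large $L$, with probability at least $1-\eps/2$, \eqref{sharp} holds for all $\sigma$ in the set, with $\beta$ in place of $\eps$. Taking $\nu=1/(1-\beta)$ we find
\begin{equation}\label{lower}
A\ge(1-\beta)Lh+Q(S\sigma)-\beta\ge c-C\beta .
\end{equation}

Now let $\Psi'$ be the state $\Psi_s$ of Lemma \ref{ground} for this $\sigma$, with $\Psi=\Psi_0$, tolerance $\beta$ and $s=L^{-2}$. By \eqref{t1}--\eqref{t3},
$$
\av{Lh}_{\Psi'}\le\tfrac12D(\sigma)+\beta,\qquad\av{Q(S\sigma)}_{\Psi'}\le-D(\sigma)+\beta,\qquad\|\Psi'-\Psi_0\|\le C_\beta L^{-1/2}.
$$
With \eqref{net} this gives $\av{A-c}_{\Psi'}\le C\beta$. By \eqref{lower}, $|A-c|\le A-c+2C\beta$, so $\av{|A-c|}_{\Psi'}\le C\beta$. Finally, by \eqref{F},
$$
\|F(A)\Psi_0\|\le C_K\big(C\beta^{1/2}+C_\beta L^{-1/2}\big).
$$
We take first $\beta$ small and then $L$ large. \bull

\subsection{The Aharonov-Bohm Ansatz}

Consider straight paths $\gamma_k(s)=a_k+s\mathbf v_k$, $0\le s\le s_0$, that lie in $\Oo$ and satisfy $\gamma_k(s)\ne\gamma_l(s)$ for $k\ne l$. The velocities $\mathbf v_k$ are fixed, and $s=t/L$.

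We need the static forces to be too weak to bend these paths. We assume that $V_k+e_k\Phi$ extends from $L\Oo$ to a bounded $C^1$ function $\mathcal V_k$ on $\R^3$ with
\begin{equation}\label{straight}
\frac L{m_k}\sup|\nabla\mathcal V_k|\le\eps_L',\qquad\eps_L'\to0 .
\end{equation}
This holds in either of the following cases, which may be combined for different particles.
\begin{enumerate}
\item The contact potential is compensated, $V_k=-e_k\Phi$. Then $\mathcal V_k=0$, and the mass is arbitrary.
\item $V_k=0$ and $m_k\ge L$. Then \eqref{straight} follows from \eqref{contact}, after cutting $\Phi$ off near $L\Omega$.
\end{enumerate}
Take $\phi\in C_0^\infty(\R^3)$ of norm one, and define, in $L^2(\R^3)$,
$$
\varphi_k(0,y):=L^{-3/4}e^{im_k\mathbf v_k\cdot y}\,\phi\Big(\frac{y-La_k}{\sqrt L}\Big),\qquad
\varphi_k(t):=e^{-it(-\Delta/2m_k+\mathcal V_k)}\varphi_k(0).
$$
In the first case $\varphi_k(t)$ is a free wave packet. In both cases it is unaffected by the other particles.

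\begin{Ansatz}\rm
The solution with initial state $\Psi_{AB}(0)$ is approximated, for $0\le t\le s_0L$, by
\begin{equation}\label{AB}
\Psi_{AB}(t):=e^{-i\theta(t/L)}\,\Psi_0\otimes\varphi_1(t)\otimes\dots\otimes\varphi_n(t),\qquad
\theta(s):=\int_0^s\W\big(\gamma_1(s'),\dots,\gamma_n(s')\big)\,ds' .
\end{equation}
\end{Ansatz}

\subsection{Uniform Estimates for the Exact Solution}

\begin{theorem}\label{main}
The Metal as a Perfect Conductor.

Fix $\Omega$, $\rho$, $\Oo$, the charges $e_k$, and $\delta\in(0,1]$. There are numbers $\eps_L\to0$ such that, with probability at least $1-\eps_L$, the following holds. For every ground state $\Psi_0$, all masses $m_k\ge1$, all bounded $V_k$, every normalized $\varphi\in D(H_{\rm eff})$ and all $t\ge0$,
\begin{equation}\label{mainest}
\big\|e^{-it\mathbf H}\,\Psi_0\otimes\varphi-\Psi_0\otimes e^{-itH_{\rm eff}}\varphi\big\|
\le\eps_L\Big(1+\frac tL+\frac1L\int_0^t\sum_k\frac{\|\nabla_ke^{-it'H_{\rm eff}}\varphi\|}{m_k}\,dt'\Big).
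\end{equation}
There is also a sequence $\delta_L\to0$ such that the same is true with $\delta=\delta_L$.
\end{theorem}

\pf Let $\Xi$ be given by Lemma \ref{quasimode}. Let $\varphi_t$ be any family with $\|\varphi_t\|\le1$ that is continuous in $D(H_{\rm eff})$ and continuously differentiable in $L^2$. Then $\Xi(\mathbf y/L)\varphi_t(\mathbf y)$ is in $D(\mathbf H)$, and by \eqref{split},
$$
(\mathbf H-i\partial_t)\,\Xi\varphi_t=\Xi\,(H_{\rm eff}-i\partial_t)\varphi_t+\frac1L(A-c)\Xi\,\varphi_t
-\sum_k\frac1{m_k}\Big(\frac1L\nabla_k\Xi\cdot\nabla_k\varphi_t+\frac1{2L^2}(\Delta_k\Xi)\varphi_t\Big).
$$
We apply Duhamel's formula, and replace $\Xi$ by $\Psi_0$ at the initial and final times. By \eqref{Xi},
\begin{multline}\label{duhamel}
\big\|e^{-it\mathbf H}\,\Psi_0\otimes\varphi_0-\Psi_0\otimes\varphi_t\big\|
\le C\eps\Big(1+\frac tL+\frac1L\int_0^t\sum_k\frac{\|\nabla_k\varphi_{t'}\|}{m_k}\,dt'\Big)\\
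+\int_0^t\|(H_{\rm eff}-i\partial_{t'})\varphi_{t'}\|\,dt',
\end{multline}
where $C$ depends only on $n$. For $\varphi_t=e^{-itH_{\rm eff}}\varphi$ the last term vanishes. For every $\eps$ and $\delta$, \eqref{duhamel} holds with probability at least $1-\eps$ once $L$ is large. Hence we may let $\eps$, and if we wish also $\delta$, tend to zero slowly with $L$. \bull

\begin{theorem}\label{ansatz}
Validity of the Ansatz at Fixed Velocity.

Assume \eqref{straight}. There are numbers $\eps_L''\to0$ such that, with probability at least $1-\eps_L$ and for every $\Psi_0$,
$$
\sup_{0\le t\le s_0L}\big\|e^{-it\mathbf H}\Psi_{AB}(0)-\Psi_{AB}(t)\big\|\le\eps_L'' .
$$
Here functions on $L\Oo$ are extended by zero.
\end{theorem}

\pf Let $p:=-i\nabla$. By Heisenberg's equations and \eqref{straight}, for $0\le t\le s_0L$,
\begin{equation}\label{follow}
\big\|(p/m_k-\mathbf v_k)\varphi_k(t)\big\|+\big\|(y/L-\gamma_k(t/L))\varphi_k(t)\big\|\le C(L^{-1/2}+\eps_L').
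\end{equation}
Let $\chi\in C_0^\infty(\R^3)$ satisfy $0\le\chi\le1$, with $\chi=1$ near zero, and set $\chi_k:=\chi(y/L-\gamma_k(t/L))$. If the support of $\chi$ is small, the supports of the $\chi_k$ lie in $L\Oo$, at mutual distances of order $L$. We use \eqref{duhamel} with
$$
\varphi_t:=e^{-i\theta(t/L)}\bigotimes_k\chi_k\varphi_k(t).
$$
By \eqref{follow}, $\|\Psi_0\otimes\varphi_t-\Psi_{AB}(t)\|\to0$ uniformly, and $\|\nabla_k\varphi_t\|/m_k\le C$. Furthermore,
$$
\Big(i\partial_t+\frac{\Delta}{2m_k}-\mathcal V_k\Big)\chi_k\varphi_k=\frac iL(\nabla\chi)\cdot\Big(\frac p{m_k}-\mathbf v_k\Big)\varphi_k+\frac{(\Delta\chi)\,\varphi_k}{2m_kL^2},
$$
which is $o(1/L)$ in norm. The only other term in $(H_{\rm eff}-i\partial_t)\varphi_t$ is
$$
L^{-1}\big(\W(\mathbf y/L)-\W(\gamma_1(t/L),\dots,\gamma_n(t/L))\big)\varphi_t .
$$
On the support of $\varphi_t$ the gradient of $\W$ is bounded, so this term is also $o(1/L)$ by \eqref{follow}. Integrating over a time $s_0L$ we obtain the theorem. \bull

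\subsection{The Interference Fringes}

We now carry out the experiment of Aharonov and Bohm. Write $\overline x:=(x_1,x_2)$, and let $0<r<1/4$. Let $\Omega_1$ be a smooth connected tube that is contained in
$$
\{x: r<|\overline x-(2,0)|<1,\ |x_3|<2\}
$$
and coincides with this set for $|x_3|<1$. Let $\Omega_2$ be its mirror image in the plane $x_1=0$, and let $\Oo$ be the set of points at distance greater than $r/2$ from $\Omega$. The beam particle has charge one, and its two arms are the axes of the tubes. The source has charge $e$ and passes outside $\Omega_1$ with speed $v$. The paths are
$$
\gamma^\pm(s):=(\pm2,0,s-3),\qquad\zeta(s):=(4,0,v(s-3)),\qquad0\le s\le6 .
$$
The classical potential of the source is $\mathsf V(s,x):=e\,G(x,\zeta(s))$. It takes a constant value $\mathsf V_i(s)$ on the tube $\Omega_i$. We define
$$
\Theta:=\int_0^6\big[\mathsf V(s,\gamma^+(s))-\mathsf V(s,\gamma^-(s))\big]\,ds,\qquad
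\mathcal F:=\sum_\pm\int_0^6|\nabla\mathsf V(s,\gamma^\pm(s))|\,ds .
$$
Thus $\mathcal F$ measures all the field that the source produces along the two arms, inside and outside the tubes. Let $\varphi^\pm$ and $\varphi_\zeta$ be the wave packets of Subsection 3.2 for these paths.

\begin{theorem}\label{fringes}
The Electric Aharonov-Bohm Effect.

Assume \eqref{straight}, and let the initial state be $\Psi_0\otimes2^{-1/2}(\varphi^+(0)+\varphi^-(0))\otimes\varphi_\zeta(0)$. With probability tending to one as $L\to\infty$, the exact solution at time $t=6L$ is
\begin{equation}\label{final}
\Psi_0\otimes2^{-1/2}\big(e^{-i\Theta}\varphi^+(t)+\varphi^-(t)\big)\otimes\varphi_\zeta(t),
\end{equation}
up to an overall phase and an error that tends to zero in norm. Moreover, for every real $\Theta_0\ne0$ and every $\eps>0$ we can choose $r$, $v$ and $e$, independent of $L$, so that
\begin{equation}\label{forcefree}
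\Theta=\Theta_0,\qquad\Big|\Theta-\int_0^6\big(\mathsf V_1(s)-\mathsf V_2(s)\big)\,ds\Big|<\eps,\qquad\mathcal F<\eps .
\end{equation}
\end{theorem}

\pf We apply Theorem \ref{ansatz} to each arm. In \eqref{W}, the image term of the source is the same for both arms. So is the image term of the beam, by the mirror symmetry. The two phases therefore differ by $\Theta$, and \eqref{final} follows by linearity.

It remains to prove \eqref{forcefree}. Set $\zeta_\xi:=(4,0,\xi)$ and $z^\pm:=(\pm2,0,0)$, and let $G_i(\xi)$ be the value of $G(\cdot,\zeta_\xi)$ on $\Omega_i$. On a fixed box $\mathcal N$ that contains the tubes and the arms and stays away from the path of the source, $g_{\zeta_\xi}-g_{\zeta_\xi}(0)$ and its derivatives are $O((1+|\xi|)^{-2})$. For fixed $r$ the same is then true of $\sigma_{\zeta_\xi}$. Substituting $\xi=v(s-3)$ and using dominated convergence, we find that as $v\to\infty$,
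\begin{gather*}
\frac ve\,\Theta\to\int_\R\big[G(z^+,\zeta_\xi)-G(z^-,\zeta_\xi)\big]\,d\xi,\qquad
\frac v{|e|}\,\mathcal F\to\sum_\pm\int_\R|\nabla_xG(z^\pm,\zeta_\xi)|\,d\xi,\\
\frac ve\int_0^6(\mathsf V_1-\mathsf V_2)\,ds\to\int_\R(G_1-G_2)\,d\xi .
\end{gather*}

We estimate these limits with constants independent of $r$. The function $S\sigma_{\zeta_\xi}$ minimizes the Dirichlet integral among the functions that vanish at infinity and differ from $g_{\zeta_\xi}$ by a constant on each tube. Comparing it with a cut-off of $g_{\zeta_\xi}-g_{\zeta_\xi}(0)$, we see that $w:=G(\cdot,\zeta_\xi)-G_1(\xi)$ satisfies $\|\nabla w\|_{L^2(\mathcal N)}\le C(1+|\xi|)^{-2}$. In the cylinder $|\overline x-(2,0)|<1$, $|x_3|<1$, the function $w$ is harmonic in the hole and zero elsewhere, so $|w|$ is subharmonic. By the Poincar\'e and mean value inequalities, $|w|\le C(1+|\xi|)^{-2}$ in the part of the hole where $|x_3|\le1/2$. There we compare $w$ with the positive harmonic function
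$$
\cos\frac{x_1-2}r\,\cos\frac{x_2}r\,\cosh\frac{\sqrt2\,x_3}r .
$$
The maximum principle and the interior gradient estimate give
\begin{equation}\label{cage}
|G(z^+,\zeta_\xi)-G_1(\xi)|+|\nabla_xG(z^+,\zeta_\xi)|\le Ce^{-1/(2r)}(1+|\xi|)^{-2}.
\end{equation}
The same bound holds for $z^-$ and $G_2$.

Finally, let $\mu$ be the surface charge with total $+1$ on $\Omega_1$ and $-1$ on $\Omega_2$ whose potential is constant on each tube. Integrating $G(\cdot,\zeta_\xi)$ against $\mu$ we get $G_1(\xi)-G_2(\xi)=S\mu(\zeta_\xi)$. The potential $S\mu$ is odd in $x_1$, and equals $D(\mu)/2$ on $\Omega_1$. Testing $\mu$ against a fixed function that is $+1$ on $\Omega_1$ and $-1$ on $\Omega_2$ shows that $D(\mu)\ge1/C$. By the maximum principle, in $x_1>0$ we have $S\mu\ge u_0/C$, where $u_0>0$ is the equilibrium potential, relative to this half-space, of a fixed ball in $\Omega_1$. Hence
\begin{equation}\label{nonzero}
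\int_\R(G_1-G_2)\,d\xi\ge1/C .
\end{equation}

By \eqref{cage} and \eqref{nonzero}, if we take first $r$ small and then $v$ large, $\Theta/e$ is not zero, $\mathcal F/|\Theta|$ is as small as we please, and $\Theta^{-1}\int_0^6(\mathsf V_1-\mathsf V_2)\,ds$ is as close to one as we please. These two ratios do not depend on $e$, and $\Theta$ is linear in $e$. We choose $e$ so that $\Theta=\Theta_0$. \bull

The state \eqref{final} is a product. When the two arms are recombined the fringes therefore have full contrast, and they are displaced by $\Theta$ from their position without the source. The source does feel the charge that the beam induces on the outside of the tubes, and one may attribute the phase to this force, as in \cite{va,pr}. Theorem \ref{fringes} does not choose between such descriptions. It shows that the wave function of the whole system acquires the Aharonov-Bohm phase exactly once.

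\end{document}
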